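\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\loglap}{L_{\Delta}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\numberwithin{equation}{section}

\title[Dependence on the order on rough domains]{Dependence on the order in fractional Poisson problems on rough domains}
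\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the solution $u_s$ of
\[
(-\Delta)^s u_s=f\quad\text{in }\Omega,\qquad u_s=0\quad\text{in }\R^N\setminus\Omega,
\]
as a function of $s>0$, for bounded $f$ and without any smoothness of $\partial\Omega$. Under an exterior measure density condition, $s\mapsto u_s$ is real analytic in $L^\infty(\Omega)$ on a neighborhood of $(0,1]$, and on all of $(0,\infty)$ if $N\le 7$. The last statement is false in every dimension $N\ge 8$. The derivative is characterized through the logarithmic Laplacian for all $s>0$. At the nonlocal-to-local transition we find the optimal condition on the modulus of continuity of the classical torsion function. A H\"older modulus gives differentiability, and an expansion to every order, as $s\to1^-$. For any other modulus, $u_s$ may fail to converge to $u_1$.
\end{abstract}

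\maketitle

\section{Introduction}

Let $N\ge2$, let $\Omega\subset\R^N$ be a bounded open set, and let $f\in L^\infty(\Omega)$. We ask how the solution of
\[
(D_s)\hspace{1.5cm}(-\Delta)^s u=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\Omega^c:=\R^N\setminus\Omega
\]
varies with the order $s>0$, and how much the answer depends on the geometry of $\Omega$. Functions on $\Omega$ are always extended by zero, and $\delta(x):=\dist(x,\Omega^c)$. Let $\cH^s_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^N)$. For a Lipschitz set it consists of all $u\in H^s(\R^N)$ vanishing in $\Omega^c$. The form
\[
\cE_s(u,v):=\int_{\R^N}|\xi|^{2s}\,\widehat u\,\overline{\widehat v}\,d\xi
\]
is coercive on this space. Hence for $F\in H^{-s}(\R^N)$ there is exactly one $\G_sF\in\cH_0^s(\Omega)$ with $(-\Delta)^s\G_sF=F$ in $\Omega$, and $u_s:=\G_sf$ is the weak solution of $(D_s)$.

Suppose for the moment that $\Omega$ is of class $C^2$ and $f\in C^\alpha(\overline\Omega)$. Jarohs, Salda\~na and Weth proved that $s\mapsto u_s\in L^\infty(\Omega)$ is of class $C^1$ on $(0,1)$ in \cite{JSW20}, and on $(0,1]$ in \cite[Theorem 1.2]{JSW23}. They also found a boundary value problem for $v_s:=\partial_su_s$ and a criterion for $v_s<0$. In $C^\infty$ domains they treated the derivative from above at $s=1$, and they left the characterization of $v_s$ for $s>1$ as an open problem. Smoothness on $(0,1)$ with values in $L^2(\Omega)$ is shown in \cite{BG20} for smooth domains, and nonzero exterior data are considered in \cite{JSeW26} for $C^2$ domains.

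The equation for $v_s$ involves the logarithmic Laplacian $\loglap$ of Chen and Weth \cite{CW19}, whose symbol is $2\ln|\xi|$. For $\varphi\in C_c^\infty(\R^N)$ it satisfies
\begin{equation}\label{eq:log}
\loglap\varphi(y)=-c_N\int_{\R^N}\frac{\varphi(x)}{|x-y|^N}\,dx\quad\text{for }y\notin\supp\varphi,\qquad c_N:=\pi^{-N/2}\Gamma(\tfrac N2).
\end{equation}
We read $\loglap f$ as the distribution $\varphi\mapsto\int_\Omega f\loglap\varphi\,dx$. The second ingredient is the complementary Poisson kernel of \cite{JSW23}. The following description of it makes sense for all orders and all $\Omega$.

\begin{defi}\label{def:kernel}
For $g\in H^s(\R^N)$, let $\PP_sg:=g-\G_s(-\Delta)^sg$ be the $s$-harmonic function in $\Omega$ with exterior datum $g$. For $x\in\Omega$, choose $g_x\in C^\infty(\R^N)$ equal to $|x-\cdot|^{-N}$ outside a compact subset of $\Omega$, and put
\[
P_s^{\,c}(x,\cdot):=c_N\,\PP_sg_x .
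\]
This does not depend on the choice of $g_x$, because $\PP_s$ vanishes on $\cH_0^s(\Omega)$.
\end{defi}

In place of boundary smoothness, we only ask that $\Omega^c$ is not too thin.

\begin{defi}\label{def:thick}
Let $0\le d<2$. We say that $\Omega$ satisfies $(T_d)$ if there is $C_0$ such that, for all $x\in\partial\Omega$ and $r>0$, the set $\overline{B_r(x)}\setminus\Omega$ carries a probability measure $\nu$ with $\nu(B_\rho(y))\le C_0(\rho/r)^{N-d}$ for all $y\in\R^N$ and $\rho>0$.
\end{defi}

Condition $(T_0)$ is the exterior measure density condition $|B_r(x)\setminus\Omega|\ge cr^N$. It holds for Lipschitz domains and for many domains with fractal boundary. By Frostman's lemma and \cite{L88}, the classical capacity density condition holds exactly when $(T_d)$ holds for some $d<2$. Every bounded simply connected planar domain satisfies $(T_1)$.

Our first main result is the following.

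\begin{thm}\label{thm:main}
Let $\Omega$ satisfy $(T_0)$ and let $f\in L^\infty(\Omega)$.
\begin{enumerate}
\item[(i)] If $N\le7$, then $s\mapsto u_s$ is real analytic from $(0,\infty)$ to $L^\infty(\Omega)$. If $N\ge8$, this is true on an open set containing $(0,1]\cup[\frac N2-1,\infty)$.
\item[(ii)] In every dimension, $s\mapsto u_s$ is real analytic from $(0,\infty)$ to $L^2(\Omega)$. For every $s>0$, the derivative $v_s$ belongs to $\cH^s_0(\Omega)$ and is the unique solution in this space of
\begin{equation}\label{eq:derivative}
(-\Delta)^sv_s=-\loglap f-\int_\Omega P_s^{\,c}(\cdot,z)f(z)\,dz\qquad\text{in }\Omega .
\end{equation}
\item[(iii)] Let $f\ge0$, $f\not\equiv0$. Then $v_s<0$ in $\Omega$ for all $s\in(0,1]$ if and only if $\loglap f\ge0$ in $\Omega$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.2]{JSW23} and answers the question about $s>1$ raised there. The restriction on the dimension in (i) cannot be relaxed.

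\begin{thm}\label{thm:unbounded}
For every $N\ge8$ there are $s>1$, a bounded open set $\Omega\subset\R^N$ satisfying $(T_0)$, and $f\in C_c^\infty(\Omega)$ such that $u_s\notin L^\infty(\Omega)$. If $N\ge9$, one can take a Lipschitz domain. Any prescribed $s>1$ occurs, with a Lipschitz domain, when $N$ is large enough.
\end{thm}

Near the nonlocal-to-local transition, the capacity density condition is enough for analyticity.

\begin{thm}\label{thm:cdc}
Let $\Omega$ satisfy $(T_d)$ with $0\le d<2$ and let $f\in L^\infty(\Omega)$. There is $\eps>0$ such that $s\mapsto u_s$ is real analytic from $(\frac d2,1+\eps)$ to $L^\infty(\Omega)$. On this interval, $v_s\in\cH_0^s(\Omega)$ and \eqref{eq:derivative} holds.
\end{thm}

For differentiability at $s=1$, still less is needed. Our second main result gives a condition on the classical torsion function $\G_11$ alone, and shows that it is the best possible one in terms of a modulus of continuity. By a modulus we mean a continuous, increasing and concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$.

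\begin{thm}\label{thm:holder}
\begin{enumerate}
\item[(i)] Let $\Omega$ be a bounded open set such that $\G_11\le C\delta^\gamma$ in $\Omega$ for some $\gamma>0$, and let $f\in L^\infty(\Omega)$. There are H\"older continuous functions $w_j$ on $\R^N$, vanishing in $\Omega^c$, such that for every $k\in\N$
\begin{equation}\label{eq:expansion}
u_s=u_1+\sum_{j=1}^{k}(s-1)^jw_j+O\bigl((1-s)^{k+1}\bigr)\qquad\text{in }L^\infty(\Omega)\text{ as }s\to1^-.
\end{equation}
The derivative from below is $v_1=w_1$. It is the unique solution of \eqref{eq:derivative} with $s=1$ which is continuous on $\R^N$ and vanishes in $\Omega^c$.
\item[(ii)] Let $\omega$ be a modulus which is not $O(r^\gamma)$ as $r\to0$ for any $\gamma>0$. In every dimension $N\ge2$ there is a bounded domain with $\G_11\le C\omega(\delta)$ for which $\G_s1$ does not converge to $\G_11$ as $s\to1^-$, not even in the sense of distributions.
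\end{enumerate}
\end{thm}

\begin{remark}
(i) The endpoint $\frac d2$ in Theorem \ref{thm:cdc} is a real obstruction. Take $f=1$ and the slit disc $B_1\setminus([0,1)\times\{0\})$, so that $d=1$. For $s<\frac12$ the slit is removable and $u_s$ is the torsion function of the disc. For $\frac12<s\le1$ our proof shows that $u_s$ is continuous and vanishes on the slit. So $s\mapsto u_s\in L^\infty(\Omega)$ is discontinuous at $\frac12$.\\
(ii) The capacity density condition is well known to imply the assumption of Theorem \ref{thm:holder}(i), but the converse is false. For the union of the annuli $\{r_j^2<|x|<r_j\}$ with $r_j=2^{-2^j}$, radial barriers give $\G_11\le C\delta$, while every $(T_d)$ fails at the origin.\\
(iii) We do not know whether analyticity in $L^\infty(\Omega)$ on $(0,\infty)$ holds for all Lipschitz domains in $\R^8$. For $N\ge8$ we also do not determine the exact set of orders in Theorem \ref{thm:unbounded}.
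\end{remark}

The proofs in \cite{JSW20,JSW23} use pointwise bounds for Green and Poisson kernels, which are not available here. We first show that Hardy's inequality implies analyticity in a Sobolev norm. This is a Hilbert space version of Shneiberg's stability argument \cite{S74}, combined with a localization in the spirit of \cite{T01}. Bernstein's method of polynomial approximation then upgrades the norm to $L^\infty$, provided that a H\"older estimate holds locally uniformly for \emph{real} $s$.

For $s<1$, the link between H\"older estimates and capacity density is studied in \cite{KLW26}. For $s>1$ there is no maximum principle, and we use Maz'ya's method of weighted positivity, see \cite{M15}. Eilertsen \cite{E00} proved this positivity for $(-\Delta)^s$ when $s\le1$ or $s\ge\frac N2-1$, and showed that it fails for some $s$ when $N\ge8$. We need it for all orders in dimensions $5$, $6$ and $7$ as well. For integer orders, Li \cite[Lemma 4.3]{Li26} obtains unbounded solutions from a compact set whose capacitary potential exceeds $2$ at some point. The same mechanism is behind Theorem \ref{thm:unbounded}, where it has to be realized for real orders and with a thick complement. Finally, Theorem \ref{thm:holder}(i) comes from iterating the factorization $-\Delta=(-\Delta)^s(-\Delta)^{1-s}$. A related factorization is used in \cite[Section 3.2]{JSW23} for the derivative from above.

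Section \ref{sec:sobolev} contains the Sobolev theory and the derivation of \eqref{eq:derivative}. In Section \ref{sec:uniform} we prove the uniform H\"older estimate and Theorems \ref{thm:main} and \ref{thm:cdc}. Section \ref{sec:transition} is devoted to Theorem \ref{thm:holder} and Section \ref{sec:unbounded} to Theorem \ref{thm:unbounded}. Three auxiliary lemmas are collected in the appendix.

\section{Analyticity in Sobolev norms and characterization of the derivative}\label{sec:sobolev}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$, and $J^z:=(1-\Delta)^{z/2}$. The top order Sobolev--Slobodeckij seminorm of $H^t(B)$ is denoted by $[\,\cdot\,]_{t,B}$. The spaces $C_0(\Omega)$ and $C_0^\alpha(\Omega)$ consist of the continuous, respectively $\alpha$-H\"older continuous, functions on $\R^N$ which vanish in $\Omega^c$.

For $u\in\cH_0^s(\Omega)$ we have $|\widehat u|\le|\Omega|^{1/2}\|u\|$, so a fixed small ball carries at most half of $\|\widehat u\|^2$. Therefore
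\begin{equation}\label{eq:coercive}
\|u\|_{H^s}^2\le C\,\cE_s(u,u)\qquad\text{for }u\in\cH_0^s(\Omega),
\end{equation}
uniformly for $s$ in bounded subsets of $(0,\infty)$. Moreover, if $\nu$ is as in Definition \ref{def:thick} with $r=1$, then $\iint|x-y|^{2t-N}d\nu\,d\nu\le C$ for $\frac d2<t<\frac N2$. Hence
\begin{equation}\label{eq:measure}
\|\nu\|_{H^{-t}(\R^N)}\le C(N,d,t,C_0)\qquad\text{for every }t>\tfrac d2 .
\end{equation}

Hardy inequalities of the following kind go back to \cite{A86,L88,W90}. We include a short proof.

\begin{lemma}\label{lem:hardy}
Assume $(T_d)$ and $\frac d2<s\le1$, or $(T_0)$ and $s>0$. Then
\begin{equation}\label{eq:hardy}
\|\delta^{-s}\varphi\|^2\le C\,\cE_s(\varphi,\varphi)\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $\frac d2<t\le1$, $x_0\in\partial\Omega$ and $B=B_{2r}(x_0)$. Since $\varphi=0$ on $\supp\nu$, the mean of $\varphi$ over $B$ satisfies $\varphi_B=\int(\varphi_B-\varphi)\,d\nu$. By \eqref{eq:measure}, a cutoff, Poincar\'e's inequality and scaling, we get $\int_B|\varphi|^2\le Cr^{2t}[\varphi]_{t,B}^2$. Summing over a maximal $r$-separated subset of $\partial\Omega$ gives, for $t<1$ and $t=1$ respectively,
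\[
\int_{\{\delta<r\}}|\varphi|^2\le Cr^{2t}\iint_{|x-y|<4r}\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^{N+2t}}\,dx\,dy,\qquad
\int_{\{\delta<r\}}|\varphi|^2\le Cr^2\int_{\{\delta<2r\}}|\nabla\varphi|^2 .
\]
Integrate against $r^{-2s-1}dr$ over $(0,\infty)$. The first inequality, with $t<s$, yields \eqref{eq:hardy} for $\frac d2<s<1$. The second yields
\begin{equation}\label{eq:weightedhardy}
\|\delta^{-1-\beta}\varphi\|^2\le \frac C\beta\,\|\delta^{-\beta}\nabla\varphi\|^2\qquad\text{for }\beta>0,
\end{equation}
where $C$ stays bounded as $\beta\to0$. Following \cite{W90}, we apply this, by approximation, to $\delta^\beta\varphi$. We obtain $\|\delta^{-1}\varphi\|^2\le 2C\beta^{-1}\|\nabla\varphi\|^2+2C\beta\|\delta^{-1}\varphi\|^2$, and a small $\beta$ gives the case $s=1$. Finally, \eqref{eq:weightedhardy} shows that \eqref{eq:hardy} for the order $\beta$ implies \eqref{eq:hardy} for the order $\beta+1$. If $d=0$, this covers all $s>0$.
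\end{proof}

\begin{prop}\label{prop:sobolev}
Let $\Omega$ be a bounded open set for which \eqref{eq:hardy} holds with $s=s_0>0$. Then there is $\eta>0$ such that, for every $f\in L^2(\Omega)$, the map $s\mapsto u_s$ is real analytic from $(s_0-\eta,s_0+\eta)$ to $\cH_0^{s_0+\eta}(\Omega)$.
\end{prop}

\begin{proof}
Fix an integer $m>s_0$, and let $X\subset L^2(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm
\[
\|u\|_X^2=\sum_{|\alpha|\le m}\|\delta^{|\alpha|-m}\partial^\alpha u\|^2 .
\]
There is a self-adjoint operator $A\ge c>0$ in $L^2(\Omega)$ with $D(A^m)=X$ and $\|A^mu\|=\|u\|_X$. For $0\le t\le m$, the domain $D(A^t)$ is the complex interpolation space $[L^2(\Omega),X]_{t/m}$, and $C_c^\infty(\Omega)$ is dense in it. By interpolation $\|u\|_{H^t}\le C\|A^tu\|$. In particular, $D(A^t)\subset\cH_0^t(\Omega)$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:Acoercive}
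\|A^{s_0}\varphi\|^2\le C\,\cE_{s_0}(\varphi,\varphi)\qquad\text{for }\varphi\in C_c^\infty(\Omega).
\end{equation}
Take Whitney balls $B_j=B_{r_j}(x_j)$ with $r_j=\delta(x_j)/2$ and bounded overlap, together with functions $\chi_j\in C_c^\infty(\frac12B_j)$ such that $\sum\chi_j^2=1$ in $\Omega$ and $|\partial^\alpha\chi_j|\le C_\alpha r_j^{-|\alpha|}$. Let $Y_t$ be the space of sequences $(g_j)$ of functions on $\R^N$ with $\sum_j\|(r_j^{-2}-\Delta)^{t/2}g_j\|^2<\infty$. On the Fourier side these are weighted $L^2$ spaces, so $Y_t=[Y_0,Y_m]_{t/m}$. The map $(g_j)\mapsto\sum\chi_jg_j$ is bounded from $Y_0$ to $L^2(\Omega)$ and from $Y_m$ to $X$, hence from $Y_{s_0}$ to $D(A^{s_0})$. Choosing $g_j=\chi_j\varphi$ and rescaling each $B_j$ to the unit ball, we find
\[
\|A^{s_0}\varphi\|^2\le C\sum_j\Bigl(r_j^{-2s_0}\|\varphi\|_{L^2(B_j)}^2+[\varphi]_{s_0,B_j}^2\Bigr)\le C\bigl(\|\delta^{-s_0}\varphi\|^2+\cE_{s_0}(\varphi,\varphi)\bigr).
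\]
Now \eqref{eq:Acoercive} follows from \eqref{eq:hardy}.

\emph{Step 2.} Imaginary powers of $J$ and $A$ are unitary. Thus the operators
\[
R_z:=J^zA^{-z}:L^2(\Omega)\to L^2(\R^N)
\]
are uniformly bounded for $0<\re z<m$. The function $z\mapsto(R_zg,h)$ is holomorphic if $\widehat h$ has compact support, so $z\mapsto R_z$ is holomorphic in operator norm. The same is true, for $\re z>0$, of the multiplier $M_z$ with symbol $(|\xi|^2/(1+|\xi|^2))^z$. For $z$ near $s_0$ and real $t$ near $0$, put
\[
B(z,t):=(R_{\bar z-t})^*M_zR_{z+t}.
\]
This operator on $L^2(\Omega)$ is norm continuous in $(z,t)$ and holomorphic in $z$. For real $s$,
\begin{equation}\label{eq:Bform}
(B(s,t)g,A^{s-t}\varphi)=\cE_s(A^{-s-t}g,\varphi)\qquad\text{for }g\in L^2(\Omega),\ \varphi\in C_c^\infty(\Omega).
\end{equation}
By \eqref{eq:Acoercive} and density, $B(s_0,0)$ is coercive. Hence we can fix a small $t>0$ such that $B(z,t)$ is invertible for $|z-s_0|<\eta:=t/2$. On this disc, the function
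\[
U(z):=A^{-z-t}B(z,t)^{-1}A^{t-z}f
\]
is holomorphic with values in $D(A^{s_0+\eta})\subset\cH_0^{s_0+\eta}(\Omega)$. For real $z=s$, \eqref{eq:Bform} gives $\cE_s(U(s),\varphi)=(f,\varphi)$, that is, $U(s)=u_s$.
\end{proof}

\begin{lemma}\label{lem:derivative}
Let $\Omega$ be any bounded open set and $f\in L^2(\Omega)$. If $t\mapsto u_t\in L^2(\Omega)$ has a one-sided derivative $v_s$ at $s>0$, then \eqref{eq:derivative} holds in the sense of distributions.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\Omega)$ and $g:=\loglap\varphi$, which lies in every $H^t(\R^N)$. Differentiating $\int u_t(-\Delta)^t\varphi=\int f\varphi$ gives $\int v_s(-\Delta)^s\varphi=-\cE_s(u_s,g)$. Since $\cE_s(u_s,\PP_sg)=0$ and $g-\PP_sg\in\cH_0^s(\Omega)$, this becomes
\[
\int_\Omega v_s(-\Delta)^s\varphi\,dx=-\int_\Omega f\loglap\varphi\,dx+\int_\Omega f\,\PP_sg\,dz .
\]
For $x\in\supp\varphi$ we may take the functions $g_x$ in Definition \ref{def:kernel} to be translates of a single function. By \eqref{eq:log}, $g+c_N\int\varphi(x)g_x\,dx$ belongs to $C_c^\infty(\Omega)$. Therefore $\PP_sg=-\int\varphi(x)P_s^{\,c}(x,\cdot)\,dx$, and the claim follows.
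\end{proof}

\section{Uniform regularity estimates and analyticity in $L^\infty(\Omega)$}\label{sec:uniform}

\subsection{Weighted positivity}\label{sec:mellin}

Let $0<s<\frac N2$. We identify $\R^N\setminus\{0\}$ with the cylinder $Z=\R\times S^{N-1}$ through $t=\ln|x|$. Its measure is $|x|^{-N}dx$, and $\langle\cdot,\cdot\rangle$ denotes the corresponding pairing. For $-N<\re\lambda<2s$, let
\[
\cA_\lambda\phi:=|x|^{2s-\lambda}(-\Delta)^s(|x|^\lambda\phi)\qquad\text{in }\R^N\setminus\{0\}.
\]
If $Y_l$ is a spherical harmonic of degree $l$ and $\tau\in\R$, then $\cA_\lambda$ multiplies $e^{i\tau t}Y_l$ by $m_l(\lambda+i\tau)$, where
\begin{equation}\label{eq:symbol}
m_l(\lambda)=4^s\,\frac{\Gamma(\frac{l-\lambda}2+s)\,\Gamma(\frac{N+l+\lambda}2)}{\Gamma(\frac{l-\lambda}2)\,\Gamma(\frac{N+l+\lambda}2-s)} .
\end{equation}
This classical formula follows from the Fourier transform of $|x|^\lambda Y_l$, see \cite[Chapter IV, \S4]{SW71}, and analytic continuation in $\lambda$. We define the norm of $H^s(Z)$ by the multiplier $(1+l^2+\tau^2)^{s/2}$. By Stirling's formula,
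\begin{equation}\label{eq:stirling}
p_{s,\lambda}(l,\tau):=\frac{m_l(\lambda+i\tau)}{(1+l^2+\tau^2)^s}\to1\qquad\text{as }l+|\tau|\to\infty,
\end{equation}
locally uniformly in $(s,\lambda)$. Note that $m_0(0)=0$. The first case of the next lemma is the range treated in \cite{E00}.

\begin{lemma}\label{lem:positive}
Let $0<s<\frac N2$, and assume that $\min\{s,\frac N2-s\}\le1$ or $N\le7$. Then $\re m_l(i\tau)>0$ for all $(l,\tau)\ne(0,0)$.
\end{lemma}

\begin{proof}
Put $b=\frac N2-s$ and $z=\frac12(l+i\tau)$. By \eqref{eq:symbol}, $m_l(i\tau)$ is a positive multiple of $1/K(z)$, where
\[
K(z)=\frac{\Gamma(z+s)\Gamma(z+b)}{\Gamma(z)\Gamma(z+s+b)} .
\]
The function $K$ is holomorphic near $\{\re z\ge0\}$, tends to $1$ at infinity in this half-plane, and satisfies $K(0)=0$ and $K(\bar z)=\overline{K(z)}$. By the minimum principle, it suffices to show that $\re K(iy)>0$ for $y>0$. By symmetry we may assume $s\le b$.

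Let $\psi=\Gamma'/\Gamma$ and
\[
\beta(x):=\im\psi(x+iy)=\sum_{k\ge0}\frac{y}{(x+k)^2+y^2},\qquad x\ge0 .
\]
This function is positive and decreasing, and $\int_0^1\beta=\frac\pi2$. An argument of $K(iy)$ is
\[
\Theta=\int_0^s\beta\,dx-\int_b^{b+s}\beta\,dx>0,
\]
and we have to show that $\Theta<\frac\pi2$. This is clear if $s\le1$. So let $1<s\le b$ and $N\le7$.

The quotient $\rho=\beta/\psi'$ is nondecreasing on $(0,\infty)$. Indeed, $\rho(x)=y\sum_k\pi_x(k)g(x+k)$, with the increasing function $g(r)=r^2/(r^2+y^2)$ and the probability weights $\pi_x(k)=(x+k)^{-2}/\psi'(x)$. For $x<x'$, the ratio $\pi_{x'}(k)/\pi_x(k)$ increases with $k$. Thus $\pi_{x'}-\pi_x$ changes sign once, from negative to positive, and
\[
\sum_k\pi_x(k)g(x+k)\le\sum_k\pi_{x'}(k)g(x+k)\le\sum_k\pi_{x'}(k)g(x'+k).
\]
Using this monotonicity and then the concavity of $\psi$, we get
\[
\Theta-\frac\pi2=\int_1^s\beta-\int_b^{N/2}\beta\le\rho(s)\bigl(\psi(s)+\psi(b)-\psi(1)-\psi(\tfrac N2)\bigr)\le\rho(s)\bigl(2\psi(\tfrac N4)-\psi(\tfrac N2)-\psi(1)\bigr).
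\]
The last bracket increases with $N$, since $\psi'$ decreases. For $N=7$ it equals $\pi-4\ln2-\frac25<0$.
\end{proof}

\begin{prop}\label{prop:holder}
Let $\Omega$ satisfy $(T_d)$, and let $s_0\in(\frac d2,\frac N2)$ satisfy the assumption of Lemma \ref{lem:positive}. There are $\gamma\in(0,1)$ and $C$ such that, for all $s$ near $s_0$ and all $f\in L^\infty(\Omega)$, we have $u_s\in C_0^\gamma(\Omega)$ and $\|u_s\|_{C^\gamma(\R^N)}\le C\|f\|_{L^\infty}$.
\end{prop}

\begin{proof}
Let $\|f\|_{L^\infty}\le1$. Fix $x_0\in\partial\Omega$ and translate it to the origin. No constant below depends on $x_0$.

\emph{Step 1: a coercive estimate.} Fix $a\in(\frac d2,s_0)$, and fix $L\ge1$ with $C_0e^{-L(N-d)}\le\frac12$. For $k\in\Z$, take the measure from $(T_d)$ with $r=e^k$, restrict it to $\{k-L\le t\le k\}$ and normalize it. This gives probability measures $\nu_k$ on $\Omega^c$. By \eqref{eq:measure}, scaling and localization,
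\[
\sum_k\Bigl|\int\vartheta\,d\nu_k\Bigr|^2\le C\|\vartheta\|_{H^a(Z)}^2\qquad\text{for smooth }\vartheta\in H^a(Z).
\]
Let $\phi\in C_c^\infty(\Omega)$ be real. Write $\phi=\phi_0+\phi_1$, where $\phi_0$ is the part with $l=0$ and $|\tau|<\eps$. Then $\phi_0$ depends only on $t$, and $\int\phi_0\,d\nu_k=-\int\phi_1\,d\nu_k$. The one-dimensional Poincar\'e inequality on the intervals $[k-L,k]$ gives
\[
\|\phi_0\|_{L^2(Z)}^2\le C\sum_k\Bigl|\int\phi_0\,d\nu_k\Bigr|^2+C\|\partial_t\phi_0\|_{L^2(Z)}^2\le C\|\phi_1\|_{H^a(Z)}^2+C\eps^2\|\phi_0\|_{L^2(Z)}^2 .
\]
Fixing $\eps$ small, we obtain $\|\phi\|_{H^s(Z)}\le C\|\phi_1\|_{H^s(Z)}$ for $a\le s\le\frac N2$.

By Lemma \ref{lem:positive} and \eqref{eq:stirling}, $\re p_{s_0,0}$ is nonnegative, and it is at least some $c>0$ outside $\{l=0,\ |\tau|<\eps\}$. Moreover, $p_{s,\gamma}\to p_{s_0,0}$ uniformly as $(s,\gamma)\to(s_0,0)$. Hence we can fix $0<\gamma<\min\{1,s_0\}$ such that, for all $s$ near $s_0$,
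\[
\langle\cA_\gamma\phi,\phi\rangle\ge c\|\phi_1\|_{H^s(Z)}^2-\sup|p_{s,\gamma}-p_{s_0,0}|\,\|\phi\|_{H^s(Z)}^2\ge c'\|\phi\|_{H^s(Z)}^2 .
\]

\emph{Step 2: decay at the boundary.} Let $\cV$ be the closure of $C_c^\infty(\Omega)$ in $H^s(Z)$. The function $|x|^{2s-\gamma}f$ is bounded in $L^2(Z)$. By the Lax--Milgram theorem, there is $\phi\in\cV$ with $\cA_\gamma\phi=|x|^{2s-\gamma}f$ in $\Omega$ and $\|\phi\|_{H^s(Z)}\le C$.

Put $\lambda_0=s-\frac N2$. For $\vartheta\in C_c^\infty(\Omega)$ and $\tilde\vartheta=e^{(\gamma-\lambda_0)t}\vartheta$ we have
\[
\cE_s(|x|^\gamma\vartheta,|x|^\gamma\vartheta)=\langle\cA_{\lambda_0}\tilde\vartheta,\tilde\vartheta\rangle\le C\|\tilde\vartheta\|_{H^s(Z)}^2\le C\|\vartheta\|_{H^s(Z)}^2,
\]
because $\gamma>\lambda_0$ and $t$ is bounded above on $\Omega$. So multiplication by $|x|^\gamma$ maps $\cV$ continuously into $\cH_0^s(\Omega)$. It follows that $|x|^\gamma\phi$ is a weak solution of $(D_s)$ and thus equals $u_s$. In particular, $\int u_s^2|x-x_0|^{-N-2\gamma}dx\le C$, and therefore
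\begin{equation}\label{eq:morrey}
\int_{B_\rho(x_0)}|u_s|\,dx\le C\rho^{N+\gamma}\qquad\text{for all }x_0\in\partial\Omega,\ \rho>0 .
\end{equation}

\emph{Step 3.} Let $x\in\Omega$, $r=\delta(x)$ and $\tilde u(y)=r^{-\gamma}u_s(x+ry)$. Then $|(-\Delta)^s\tilde u|\le C$ in $B_1$, and \eqref{eq:morrey} gives $\int|\tilde u|(1+|y|)^{-N-2s}dy\le C$. By Lemma \ref{lem:interior}, $|u_s(x)|\le C\delta(x)^\gamma$, and the $\gamma$-H\"older seminorm of $u_s$ on $B_{\delta(x)/2}(x)$ is at most $C$. These two bounds imply the claim.
\end{proof}

\subsection{Analyticity of the solution map}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:cdc}]
Lemma \ref{lem:hardy}, Proposition \ref{prop:sobolev} and Lemma \ref{lem:derivative} give Theorem \ref{thm:main}(ii) and the last sentence of Theorem \ref{thm:cdc}. Uniqueness follows from \eqref{eq:coercive}.

Now let $s_0$ be an order covered by Lemma \ref{lem:hardy}. If $s_0\ge\frac N2$, then $\cH_0^{s_0+\eta}(\Omega)$ embeds into $C_0(\Omega)$, and Proposition \ref{prop:sobolev} shows that $s\mapsto u_s\in C_0(\Omega)$ is analytic near $s_0$. If $s_0<\frac N2$ satisfies the assumption of Lemma \ref{lem:positive}, then near $s_0$ the map is analytic in $L^2(\Omega)$ and, by Proposition \ref{prop:holder}, bounded in $C_0^\gamma(\Omega)$. By Lemma \ref{lem:bernstein} it is again analytic in $C_0(\Omega)$. This proves Theorem \ref{thm:main}(i) and Theorem \ref{thm:cdc}.

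It remains to prove Theorem \ref{thm:main}(iii). Let $0<s\le1$. There is $\theta\in C_c^\infty(\R^N)$ with $\theta=1$ and $(-\Delta)^s\theta\le0$ in $\Omega$: take a cutoff equal to $1$ near $\overline\Omega$, and add a large nonnegative bump supported away from $\overline\Omega$. Choose $g_x>0$ in Definition \ref{def:kernel}. Then $g_x\ge\eps\theta$ for some $\eps>0$, and the weak maximum principle gives $P_s^{\,c}(x,\cdot)\ge c_N\eps$ in $\Omega$. So the continuous function $h=\int_\Omega P_s^{\,c}(\cdot,z)f(z)\,dz$ is positive in $\Omega$. If $\loglap f\ge0$, then $(-\Delta)^s(-v_s)\ge h$ by \eqref{eq:derivative}, and hence $v_s\le0$. Comparison with the torsion functions of small balls shows that the continuous function $v_s$ is negative in $\Omega$.

For the converse, let $\varphi\in C_c^\infty(\Omega)$. Then
\[
\frac1s\int_\Omega(f-u_s)\varphi\,dx=\int_\Omega u_s\,\frac{(-\Delta)^s\varphi-\varphi}{s}\,dx .
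\]
As $s\to0^+$, the quotient on the right tends to $\loglap\varphi$ in $L^2$, and $u_s$ is bounded in $L^2$ by \eqref{eq:coercive}. Thus $u_s\rightharpoonup f$, and both sides tend to $\int f\loglap\varphi$. If $v_s<0$ for all $s\in(0,1]$ and $\varphi\ge0$, then $\int u_s\varphi\le\int f\varphi$. Hence $\int f\loglap\varphi\ge0$.
\end{proof}

\section{The nonlocal-to-local transition under the optimal modulus of continuity}\label{sec:transition}

\subsection{Expansion from below}

Under the assumption of Theorem \ref{thm:holder}(i) we have no boundary regularity for $(D_s)$ with $s<1$. The only property of this problem that we use is the following one.

\begin{lemma}\label{lem:comparison}
Let $\Omega$ be a bounded open set, $f\in L^\infty(\Omega)$ and $0<s<1$. Let $w\in L^2(\R^N)$ be bounded and uniformly continuous, with $(-\Delta)^sw=f$ in $\Omega$ in the sense of distributions. Then $\|u_s-w\|_{L^\infty}\le\sup_{\Omega^c}|w|$.
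\end{lemma}

\begin{proof}
Exhaust $\Omega$ by smooth open sets $\Omega_j\Subset\Omega$ with Green operators $\G_s^j$, and let $w_\rho$, $f_\rho$ be mollifications. For small $\rho$, the function $w_\rho-\G_s^jf_\rho\in H^s(\R^N)$ is $s$-harmonic in $\Omega_j$. By the weak maximum principle, its modulus is at most $\sup_{\Omega_j^c}|w_\rho|$. Let $\rho\to0$ and then $j\to\infty$. The functions $\G_s^jf$ converge to $u_s$, since they are its $\cE_s$-orthogonal projections onto increasing subspaces with dense union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}(i)]
We may assume $\gamma<1$.

\emph{Step 1: the classical problem.} For $F\in L^\infty(\Omega)$ we have $|\G_1F|\le C\|F\|_{L^\infty}\delta^\gamma$. Together with the interior gradient estimate, this shows that $\G_1:L^\infty(\Omega)\to C_0^\gamma(\Omega)$ is bounded. For $g\in C^2(\R^N)$ put $Qg:=\G_1(-1_\Omega\Delta g)$. Then $g-Qg$ is harmonic in $\Omega$ and equals $g$ on $\partial\Omega$, so $\|Qg\|_{L^\infty}\le2\|g\|_{C(\overline\Omega)}$. Thus $Q$ extends to a bounded map $C(\overline\Omega)\to C_0(\Omega)$ with $\Delta Qg=\Delta g$ in $\Omega$.

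Let $0<\alpha<1$ and $g\in C^\alpha(\overline\Omega)$. Extend $g$ to $\R^N$, and split it into its mollification at scale $\rho\le1$ and the remainder. This gives
\[
|Qg(x)-Qg(y)|\le C\|g\|_{C^\alpha}\bigl(\rho^{\alpha-2}|x-y|^\gamma+\rho^\alpha\bigr).
\]
With $\rho=|x-y|^{\gamma/2}$ we see that $Q:C^\alpha(\overline\Omega)\to C_0^{\gamma\alpha/2}(\Omega)$ is bounded.

\emph{Step 2: Riesz potentials of small order.} Let $h\in C_0^\alpha(\Omega)$, $R=\diam\Omega$ and $x\in\overline\Omega$. For small $\sigma>0$,
\[
(-\Delta)^{-\sigma}h(x)=\frac{\Gamma(\frac N2-\sigma)}{4^\sigma\pi^{N/2}\Gamma(1+\sigma)}\Bigl(\sigma\int_{B_R}\frac{h(x+y)-h(x)}{|y|^{N-2\sigma}}\,dy+\frac{R^{2\sigma}}{c_N}\,h(x)\Bigr).
\]
We have $\|h(\cdot+y)-h\|_{C^{\alpha/2}}\le C|y|^{\alpha/2}\|h\|_{C^\alpha}$. Hence the right-hand side is holomorphic for $|\sigma|<\alpha/4$ as an operator $C_0^\alpha(\Omega)\to C^{\alpha/2}(\overline\Omega)$, and it equals $h$ at $\sigma=0$. By Step 1,
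\[
T_\sigma h:=Q\bigl(h-(-\Delta)^{-\sigma}h\bigr)
\]
is holomorphic near $\sigma=0$ as an operator $C_0^\alpha(\Omega)\to C_0^{\gamma\alpha/4}(\Omega)$, and $T_0=0$.

\emph{Step 3: iteration.} Put $h_j:=T_\sigma^ju_1$ and $\alpha_j:=\gamma(\gamma/4)^j$. Each $h_j$ is holomorphic near $\sigma=0$ with values in $C_0^{\alpha_j}(\Omega)$, and $\|h_j\|_{C^{\alpha_j}}=O(|\sigma|^j)$. Fix $k$, and let $\sigma=1-s>0$ be small. By the definition of $T_\sigma$,
\[
(-\Delta)^sh_j=-\Delta h_j+\Delta h_{j+1}\qquad\text{in }\Omega .
\]
Consequently, the function
\[
w:=h_0+\dots+h_k+(-\Delta)^\sigma h_{k+1}
\]
satisfies $(-\Delta)^sw=-\Delta h_0=f$ in $\Omega$. For $\sigma\le\alpha_{k+1}/4$, the singular integral representation shows that $(-\Delta)^\sigma h_{k+1}$ is uniformly continuous and belongs to $L^2(\R^N)$. Since the normalizing constant in this representation is $O(\sigma)$, it also gives
\[
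\|(-\Delta)^\sigma h_{k+1}\|_{L^\infty}\le C\|h_{k+1}\|_{C^{\alpha_{k+1}}}\le C\sigma^{k+1}.
\]
All $h_j$ vanish in $\Omega^c$, so Lemma \ref{lem:comparison} yields
\[
\|u_s-(h_0+\dots+h_k)\|_{L^\infty}\le C\sigma^{k+1}.
\]
Expanding $h_1,\dots,h_k$ in powers of $\sigma$ proves \eqref{eq:expansion}. By Lemma \ref{lem:derivative}, $v_1=w_1$ solves \eqref{eq:derivative}. The difference of two solutions in $C_0(\Omega)$ is harmonic in $\Omega$, hence zero.
\end{proof}

\subsection{Failure of convergence}

\begin{proof}[Proof of Theorem \ref{thm:holder}(ii)]
We first work in the unit disc $D\subset\R^2$. For compact $K\subset D$, let $\tau_K$ be the classical torsion function of $D\setminus K$. We construct sets $K_1\supset K_2\supset\dots$, each a finite union of disjoint closed discs, such that
\begin{equation}\label{eq:induction}
\tau_{K_i}\le(A-2^{-i})\,\omega(\dist(\cdot,K_i)).
\end{equation}
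Take $K_1=\overline{B_{1/2}}$. As $\tau_{K_1}$ is Lipschitz and $\omega$ is concave, \eqref{eq:induction} holds for $i=1$ with some $A>1$.

Let $i\ge2$, and let $K=K_{i-1}$ be given. By assumption, there are arbitrarily small $r>0$ with $\omega(r)\ge r^{1/(2i)}$. For such a small $r$ put $R=r^{1/i}\ge4r$. Let $K_i$ be the union of the closed discs of radius $r$ centered at those $a\in R\Z^2$ for which $B_R(a)\subset K$. Every point of $K$ is within distance $3R$ of such a center.

Put $M=\max_K\tau_{K_i}$. By the maximum principle, $\tau_{K_i}\le\tau_K+M$. Let $M$ be attained at $z_0\in K$, and choose a center $a$ with $|z_0-a|\le3R$. On the circle $|z-a|=6R$ we have $\tau_K\le C_KR$. Comparison in the annulus $r<|z-a|<6R$ therefore gives
\[
\tau_{K_i}(z)\le(M+C_KR)\,\frac{\ln(|z-a|/r)}{\ln(6R/r)}+\frac{36R^2-|z-a|^2}4 .
\]
Evaluating at $z_0$, we get $M\le C_K'R\ln(6R/r)$. Thus $(M+r^2)/\omega(r)$ can be made as small as we wish.

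Let $\varrho=\dist(z,K_i)$. If $\varrho\ge r$, then $\tau_{K_i}(z)\le(A-2^{1-i})\omega(\varrho)+M$. If $0<\varrho<r$, then $z$ lies in an annulus $r<|z-a|<2r$ contained in $K$, and a radial barrier gives
\[
\tau_{K_i}(z)\le C(M+r^2)\frac\varrho r\le C\,\frac{M+r^2}{\omega(r)}\,\omega(\varrho),
\]
by the concavity of $\omega$. So \eqref{eq:induction} holds for a suitable $r=r_i<1/i$. Note that $K_i$ consists of at most $Cr_i^{-2/i}$ discs.

Let $E=\bigcap K_i$, a nonempty, compact and totally disconnected set. The functions $\tau_{K_i}$ increase to $\tau_E$, so $\tau_E\le A\,\omega(\dist(\cdot,E))$. Now let $B$ be the unit ball of $\R^N$ and
\[
\Omega:=\{x\in B:(x_1,x_2)\notin E\}.
\]
Comparison with $\tau_E(x_1,x_2)$ and with $(1-|x|^2)/(2N)$ gives $\G_11\le C\omega(\delta)$.

Let $\chi_i(x_1,x_2)$ be the sum of standard cutoffs at scale $r_i$ around the discs of $K_i$, so that $\chi_i=1$ near $K_i$. For $\varphi\in C_c^\infty(B)$ we have $(1-\chi_i)\varphi\in C_c^\infty(\Omega)$. If $s<1$, then
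\[
\|\chi_i\varphi\|_{H^s}^2\le\|\chi_i\varphi\|^{2-2s}\,\|\chi_i\varphi\|_{H^1}^{2s}\le Cr_i^{2-2s-2/i}\to0 .
\]
Hence $\cH_0^s(\Omega)=\cH_0^s(B)$, and $\G_s1$ is the fractional torsion function of $B$ for all $s<1$. As $s\to1^-$ it converges uniformly to $(1-|x|^2)/(2N)$. This function does not tend to zero at $\partial\Omega\cap B$, so it differs from $\G_11$.
\end{proof}

\section{Unbounded solutions in dimensions $N\ge8$}\label{sec:unbounded}

For $n\in\N$ and $1<s<\frac n2$, let $g(x')$ be the mean value of $|x'-e|^{2s-n}$ over $e\in S^{n-1}$, where $x'\in\R^n$. This function is radial and continuous, it is $O(|x'|^{2s-n})$ at infinity, and it belongs to $\dot H^s(\R^n)$. Moreover, $(-\Delta)^sg$ is a positive multiple of the surface measure of $S^{n-1}$. We have $g(0)=1$, and a Beta integral shows that the value of $g$ on $S^{n-1}$ is
\[
\kappa(n,s)=\frac{\Gamma(\frac n2)\Gamma(2s-1)}{\Gamma(s)\Gamma(\frac n2+s-1)} .
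\]

\begin{prop}\label{prop:unbounded}
Let $1<s<\frac n2$, $\kappa(n,s)<\frac12$ and $N\in\{n,n+1\}$. There are a bounded open set $\Omega\subset\R^N$ satisfying $(T_0)$ and $f\in C_c^\infty(\Omega)$ with $u_s\notin L^\infty(\Omega)$. If $N=n+1$, then $\Omega$ can be taken to be a Lipschitz domain.
\end{prop}

We write $x=x'$ if $N=n$, and $x=(x',y)$ if $N=n+1$. For $q>1$, let $M$ be the compact manifold obtained from $Z$ by identifying $x$ with $qx$. Functions on $M$ are complex valued and are viewed as dilation periodic functions on $\R^N\setminus\{0\}$. The operator $\cA_\lambda$ and the norm of $H^s(M)$ are given by the multipliers of Section \ref{sec:mellin}, now with $\tau\in\frac{2\pi}{\ln q}\Z$.

Let $\cV$ be a closed subspace of $H^s(M)$. We call $\lambda$ an \emph{exponent} of $\cV$ if there is $\phi\in\cV\setminus\{0\}$ with $\langle\cA_\lambda\phi,\vartheta\rangle=0$ for all $\vartheta\in\cV$. We call $\cV$ \emph{singular} if it has an exponent with $s-\frac N2<\re\lambda<0$. For an open set $D\subset\R^N\setminus\{0\}$ with $qD=D$, let $\cV(D)$ be the closure in $H^s(M)$ of the smooth functions on $M$ supported in $D$.

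\begin{lemma}\label{lem:stable}
If $\lambda$ is an exponent of $\cV$, then so is $2s-N-\bar\lambda$. If $\cV$ is singular, and the orthogonal projections $\Pi_j$ onto closed subspaces $\cV_j$ converge strongly to the projection $\Pi$ onto $\cV$, then $\cV_j$ is singular for large $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:stirling}, $\langle\cA_\lambda\phi,\vartheta\rangle=((I+C_\lambda)\phi,\vartheta)_{H^s(M)}$, where $C_\lambda$ is compact and holomorphic for $-N<\re\lambda<2s$. The exponents of $\cV$ are the points where $I+\Pi C_\lambda\Pi$ is not invertible. By \eqref{eq:symbol} we have $C_\lambda^*=C_{2s-N-\bar\lambda}$, which gives the first claim.

For $\lambda=s-\frac N2$ all the multipliers are positive. So the exponents are isolated, by the analytic Fredholm theorem. By compactness, $\Pi_jC_\lambda\Pi_j\to\Pi C_\lambda\Pi$ in norm, locally uniformly in $\lambda$. Thus $(I+\Pi_jC_\lambda\Pi_j)^{-1}$ is uniformly bounded, for large $j$, on a small circle around a given exponent $\lambda_*$ of $\cV$. If infinitely many $\cV_j$ had no exponent inside this circle, the maximum principle would bound their inverses at $\lambda_*$. Then $I+\Pi C_{\lambda_*}\Pi$ would be invertible, a contradiction.
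\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unbounded}]
Let $\zeta$ be smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$, and put $\zeta_\eps(x)=\zeta(|x'|/(\eps|x|))$. We will use that
\begin{equation}\label{eq:axis}
\zeta_\eps\phi\to\phi\quad\text{in }H^s(M)\text{ as }\eps\to0,\qquad\text{for every }\phi\in H^s(M).
\end{equation}
This is trivial if $N=n$. If $N=n+1$, use the coordinates $(x'/|x|,t)$ near the axis $\{x'=0\}$. As $2s<n$, multiplication by $\zeta(|\cdot|/\eps)$ is bounded on $\dot H^s(\R^n)$, with a norm independent of $\eps$ by scaling. So the multipliers $\zeta_\eps$ are uniformly bounded on $H^s(M)$. For smooth $\phi$ the error in \eqref{eq:axis} is $O(\eps^{n/2-s})$, and the general case follows by density.

\emph{Step 1: concentric spheres.} For real $w$ with $1<|w|<q^{n/2-s}$, put
\[
U(x'):=\sum_{k\in\Z}w^kg(q^kx').
\]
The part with $k\ge0$ converges in $\dot H^s(\R^n)$. The part with $k<0$ converges uniformly and in $H^s_{loc}(\R^n)$. We have $U(qx')=w^{-1}U(x')$. Away from the origin, $(-\Delta)^sU$ is a nonzero combination of the surface measures of the spheres $\{|x'|=q^k\}$.

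As $q\to\infty$, the value of $U$ on $S^{n-1}$ tends to $\kappa+(w-1)^{-1}$, locally uniformly for $w<-1$. This limit changes sign at $w=1-1/\kappa<-1$. So we can fix $q$ and $w$ such that $U=0$ on all these spheres. Choose $\lambda_*$ with $q^{\lambda_*}=w^{-1}$. Then $s-\frac n2<\re\lambda_*<0$, and $\phi_*=|x|^{-\lambda_*}U(x')$ is a nonzero element of
\[
\cV_\infty:=\{\phi\in H^s(M):\phi\text{ has zero trace on }\{|x'|=1\}\}.
\]
On functions of $x'$ alone, the operators $(-\Delta)^s$ in $\R^n$ and in $\R^N$ agree. Hence $\langle\cA_{\lambda_*}\phi_*,\zeta_\eps\vartheta\rangle=0$ for all $\vartheta\in\cV_\infty$. By \eqref{eq:axis}, $\cV_\infty$ is singular.

\emph{Step 2: passing to a Dirichlet condition.} Let $c$ be the largest integer less than $2s$, so that $2\le c\le n-1$. For $a$ in the open unit ball of $\R^{c-1}$, the spheres
\[
S_a=\{x'\in S^{n-1}:(x_1,\dots,x_{c-1})=a\}
\]
are pairwise disjoint and have codimension $c$ in $\R^n$. Functions in $H^s(M)$ have traces on $\{x'\in S_a\}$, and these depend continuously on $a$ in $L^2_{loc}$. Take a dense sequence $(a_i)$, and let $\cV_j$ be the space of functions whose traces vanish for $a=a_1,\dots,a_j$. By Fubini's theorem and continuity, $\cV_j$ decreases to $\cV_\infty$. By Lemma \ref{lem:stable}, some $\cV_{j_0}$ is singular. Put
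\[
K:=\{0\}\cup\bigcup_{k\in\Z}q^k(S_{a_1}\cup\dots\cup S_{a_{j_0}}),\qquad D_\infty:=\{x\in\R^N:x'\notin K\}.
\]

We claim that $\cV_{j_0}=\cV(D_\infty)$. By \eqref{eq:axis} and local coordinates, it suffices to approximate a function in $H^s(\R^N)$ with zero trace on $\R^{N-c}\times\{0\}$ by test functions supported off this subspace. An element of $H^{-s}(\R^N)$ supported on the subspace has a Fourier transform which is a polynomial in the normal variables, of degree less than $s-\frac c2\le\frac12$. So it factors through the trace, and the Hahn--Banach theorem gives the claim.

\emph{Step 3: thickening.} For $j\ge2$ put
\[
D_j:=\begin{cases}\{x:\dist(x,K)>|x|/j\}&\text{if }N=n,\\ \{(x',y):y>j|x'|-j^2\dist(x',K)\}&\text{if }N=n+1.\end{cases}
\]
Then $qD_j=D_j$, and each compact subset of $D_\infty$ lies in $D_j$ for large $j$. Moreover, $\zeta_\eps\cV(D_j)\subset\cV(D_\infty)$ for $j\ge1/\eps$, because $|x'|<|x|/j$ on $D_j\setminus D_\infty$.

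Let $\Pi_j$ and $\Pi$ be the projections onto $\cV(D_j)$ and $\cV(D_\infty)$. By these two properties and \eqref{eq:axis}, any weak limit point $\tilde\phi$ of $\Pi_j\phi$ satisfies $\phi-\tilde\phi\perp\cV(D_\infty)$ and $\tilde\phi\in\cV(D_\infty)$. So $\Pi_j\to\Pi$ weakly, and hence strongly. By Lemma \ref{lem:stable}, we can fix $D=D_j$ such that $\cV(D)$ is singular.

If $N=n$, let $\Omega=D\cap B_1$. Each $x\in D^c\setminus\{0\}$ lies in a set $\{\xi:|\xi-z|\le|\xi|/j\}\subset D^c$ with $z\in K\setminus\{0\}$, which is a closed ball of radius comparable to $|x|$. This gives $|B_r(x)\setminus D|\ge c_0r^N$ for $r\le2|x|$. For $r>2|x|$, the same bound follows from $B_r(x)\supset B_{r/2}(0)$ and $qD=D$. So $\Omega$ satisfies $(T_0)$.

If $N=n+1$, then $D$ is a Lipschitz epigraph, and we let $\Omega=D\cap\{|x'|<1,\ y<T\}$. For large $T$ this set is star-shaped with respect to a ball, hence a Lipschitz domain. In both cases $D\cap B_1\subset\Omega\subset D$.

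\emph{Step 4: choice of $f$.} By Lemma \ref{lem:stable}, $\cV(D)$ has an exponent $\mu$ with $2s-N<\re\mu<s-\frac N2$. So there is $\phi\in\cV(D)\setminus\{0\}$ such that $V=|x|^\mu\phi$ satisfies $(-\Delta)^sV=0$ in $D$. Let $\chi\in C_c^\infty(B_1)$ be equal to $1$ near $0$, and put
\[
F:=(-\Delta)^s(\chi V)-\chi(-\Delta)^sV .
\]
This distribution is smooth near $0$, belongs to $H^{-s}_{loc}$, and is $O(|x|^{-N-2s})$ for $|x|\ge2$. In particular, $F\in H^{-s}(\R^N)$. Since $\re\mu<s-\frac N2$, the integrable function $\chi V$ is not in $L^{2N/(N-2s)}$. Hence $W:=\chi V-\G_sF$ is nonzero, and we can choose a real $f\in C_c^\infty(\Omega)$ with $\int fW\ne0$.

Put $\chi_k=\chi(q^k\cdot)$ and $F_k=q^{k(2s-\mu)}F(q^k\cdot)$. By scaling, $(-\Delta)^s(\chi_kV)=F_k$ in $D$. The function $(\chi-\chi_k)V$ belongs to $\cH_0^s(\Omega)$, so it equals $\G_s(F-F_k)$. For large $k$ we have $\chi_kf=0$, and therefore
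\begin{equation}\label{eq:final}
\int_\Omega fW\,dx=-\int_\Omega f\,\G_sF_k\,dx=-F_k[u_s]=-q^{k(2s-N-\mu)}F[u_s(q^{-k}\cdot)],
\end{equation}
where the brackets denote the action of a distribution.

Suppose that $u_s$ is bounded. By Lemma \ref{lem:caccioppoli}, applied in $q^k\Omega$, the functions $u_s(q^{-k}\cdot)$ are bounded in $H^s_{loc}(\R^N)$ as well as in $L^\infty(\R^N)$. Then $F[u_s(q^{-k}\cdot)]$ is bounded. Since $\re\mu>2s-N$, the right-hand side of \eqref{eq:final} tends to zero. This contradicts the choice of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
We have $\kappa(n,2)=4/n<\frac12$ for $n\ge9$. For $n=8$ we have $\kappa(8,2)=\frac12$ and
\[
\partial_s\ln\kappa(8,s)\big|_{s=2}=2\psi(3)-\psi(2)-\psi(5)=-\tfrac1{12},
\]
so $\kappa(8,s)<\frac12$ for $s$ slightly larger than $2$. Finally, $\kappa(n,s)\to0$ as $n\to\infty$ for each fixed $s>1$. All claims now follow from Proposition \ref{prop:unbounded}.
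\end{proof}

\appendix
\section{Auxiliary results}

The first lemma is a variant of Bernstein's characterization of analytic functions by polynomial approximation. The facts on polynomials used in its proof can be found in \cite{Tr13}.

\begin{lemma}\label{lem:bernstein}
Let $I$ be an open interval, and let $F:I\to L^2(\Omega)$ be real analytic and bounded in $C_0^\gamma(\Omega)$ for some $\gamma\in(0,1)$. Then $F:I\to C_0(\Omega)$ is real analytic.
\end{lemma}

\begin{proof}
After an affine change of variable around a given point, we may assume that $[-1,1]\subset I$ and that the Taylor series of $F$ at $0$ converges in $L^2(\Omega)$ for $|z|<3$. Let $p_n$ be the polynomial of degree at most $n$ which interpolates $F$ at $n+1$ Chebyshev nodes. The Lebesgue constants of these nodes are $O(\ln n)$. Thus, on $[-1,1]$ and for $n\ge1$,
\[
\|F-p_n\|_{L^2}\le Cn2^{-n},\qquad\|p_n\|_{C^\gamma}\le Cn .
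\]
The inequality $\|u\|_{L^\infty}\le C\|u\|_{L^2}^\theta\|u\|_{C^\gamma}^{1-\theta}$, with $\theta=\frac{2\gamma}{N+2\gamma}$, gives $\|p_{n+1}-p_n\|_{L^\infty}\le Cn2^{-\theta n}$ on $[-1,1]$. By Bernstein's lemma, this bound grows by at most a factor $\rho^{n+1}$ inside the ellipse with foci $\pm1$ and sum of semiaxes $\rho$. For $1<\rho<2^\theta$, the polynomials therefore converge uniformly there to a holomorphic $C_0(\Omega)$-valued extension of $F$.
\end{proof}

\begin{lemma}\label{lem:interior}
Let $0<\gamma<1$, and let $s$ range over a compact subset of $(\frac\gamma2,\frac N2)$. If $u\in L^2(\R^N)$ and $(-\Delta)^su=g$ in $B_1$, then
\[
\|u\|_{C^\gamma(B_{1/2})}\le C\Bigl(\|g\|_{L^\infty(B_1)}+\int_{\R^N}\frac{|u(y)|}{(1+|y|)^{N+2s}}\,dy\Bigr),
\]
with $C$ independent of $s$.
\end{lemma}

\begin{proof}
Let $\Phi_s$ be the fundamental solution of $(-\Delta)^s$, a multiple of $|x|^{2s-N}$. Let $\eta\in C_c^\infty(B_{1/4})$ be equal to $1$ near $0$. The function $k_s=(-\Delta)^s((1-\eta)\Phi_s)$ is smooth, and away from $0$ it equals $-(-\Delta)^s(\eta\Phi_s)$. Hence $|k_s|+|\nabla k_s|\le C(1+|x|)^{-N-2s}$. In $B_{1/2}$ we have $u=(\eta\Phi_s)*g+k_s*u$. The claim follows, since $\|\eta\Phi_s\|_{L^1}\le C$ and $\|(\eta\Phi_s)(\cdot+h)-\eta\Phi_s\|_{L^1}\le C|h|^\gamma$.
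\end{proof}

\begin{lemma}\label{lem:caccioppoli}
Let $s>1$, let $D\subset\R^N$ be a bounded open set, and let $u\in\cH_0^s(D)$ be bounded, with $(-\Delta)^su=g\in L^\infty(D)$ in $D$. Then
\[
\|(1+|x|^2)^{-N}u\|_{H^s}\le C(N,s)\bigl(\|u\|_{L^\infty}+\|g\|_{L^\infty}\bigr).
\]
\end{lemma}

\begin{proof}
Assume $\|u\|_{L^\infty}+\|g\|_{L^\infty}\le1$. Let $P$ be a Fourier multiplier whose symbol is smooth, positive, radial and equal to $|\xi|^{2s}$ for $|\xi|\ge1$. Then $P-(-\Delta)^s$ is convolution with an integrable function, so $|Pu|\le C$ in $D$. Put $p=(1+|x|^2)^N$ and $v=u/p\in\cH_0^s(D)$, so that $\|v\|\le C$. Since $p$ is a polynomial, the Leibniz formula for $P(pv)$ is a finite sum. It gives $p^{-1}Pu=Pv+Sv$, where $S:H^{s-1}\to H^{-s}$ is bounded. Testing with $v$ yields
\[
\|v\|_{H^s}^2\le C\|v\|_{H^{s-1}}\|v\|_{H^s}+C .
\]
We conclude by interpolating $H^{s-1}$ between $L^2$ and $H^s$.
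\end{proof}

\begin{thebibliography}{99}

\bibitem{A86} A. Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$, \emph{J. London Math. Soc.} 34 (1986), 274--290.

\bibitem{BG20} O. Burkovska and M. Gunzburger, Affine approximation of parametrized kernels and model order reduction for nonlocal and fractional Laplace models, \emph{SIAM J. Numer. Anal.} 58 (2020), 1469--1494.

\bibitem{CW19} H. Chen and T. Weth, The Dirichlet problem for the logarithmic Laplacian, \emph{Comm. Partial Differential Equations} 44 (2019), 1100--1139.

\bibitem{E00} S. Eilertsen, On weighted positivity and the Wiener regularity of a boundary point for the fractional Laplacian, \emph{Ark. Mat.} 38 (2000), 53--75.

\bibitem{JSW20} S. Jarohs, A. Salda\~na and T. Weth, A new look at the fractional Poisson problem via the logarithmic Laplacian, \emph{J. Funct. Anal.} 279 (2020), 108732.

\bibitem{JSW23} S. Jarohs, A. Salda\~na and T. Weth, Differentiability of the nonlocal-to-local transition in fractional Poisson problems, arXiv:2311.18476.

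\bibitem{JSeW26} S. Jarohs, A. Sen and T. Weth, $s$-harmonic functions in the small order limit, arXiv:2605.06102.

\bibitem{KLW26} M. Kim, S.-C. Lee and M. Weidner, Capacitary estimates for solutions to nonlocal Dirichlet problems, arXiv:2608.09503.

\bibitem{L88} J. L. Lewis, Uniformly fat sets, \emph{Trans. Amer. Math. Soc.} 308 (1988), 177--196.

\bibitem{Li26} H. Li, Counterexamples for polyharmonic Dirichlet problems and $m$-harmonic capacity, arXiv:2611.39554.

\bibitem{M15} V. Maz'ya, Topics on Wiener regularity for elliptic equations and systems, \emph{Mem. Differ. Equ. Math. Phys.} 64 (2015), 1--121.

\bibitem{S74} I. Ya. Shneiberg, Spectral properties of linear operators in interpolation families of Banach spaces, \emph{Mat. Issled.} 9 (1974), 214--229.

\bibitem{SW71} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

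\bibitem{Tr13} L. N. Trefethen, \emph{Approximation Theory and Approximation Practice}, SIAM, 2013.

\bibitem{T01} H. Triebel, \emph{The Structure of Functions}, Birkh\"auser, 2001.

\bibitem{W90} A. Wannebo, Hardy inequalities, \emph{Proc. Amer. Math. Soc.} 109 (1990), 85--95.

\end{thebibliography}

\end{document}
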